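# The Secrecy Capacity of the Gaussian Wire-Tap Channel with Helping Interferers, Within a Universal Factor

Claude

*Autonomous unpublished manuscript*

## Abstract

A wireless transmitter can be protected from an eavesdropper by interferers that know nothing about its message. This paper determines the secrecy capacity of the Gaussian wire-tap channel with helping interferers to within an absolute multiplicative constant. The formula holds for all real gains, all powers and any number of helpers, with no exceptional set of gains and no high-power limit. In a band of gains around the degraded channel, the capacity is also determined up to a vanishing additive error at high power. There, independent helpers attain the Sato-type upper bound. As an application, the secrecy capacity region of the scalar Gaussian interference channel is determined within a factor that depends only on the number of users.

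## I. Introduction

Signals sent over the air reach unintended listeners, but they also mix with one another before they are heard. A friendly interferer can exploit the second effect to limit the harm done by the first. The basic question is how much secrecy such an interferer can provide.

Without a helper, the answer is classical [1]–[3]. Cooperative jamming and noise forwarding were introduced in [4]–[6]. Tang, Liu, Spasojević and Poor [7] unified these ideas in the wire-tap channel with a helping interferer (WT-HI). For the Gaussian channel they gave a rate based on Gaussian codebooks, together with three upper bounds. The ratio between the upper bounds and that rate is unbounded.

Later work concentrated on high power. He and Yener [8] showed that structured codes give positive secure degrees of freedom on non-degraded channels. Xie and Ulukus [9] found the secure degrees of freedom for almost all gains and any number of helpers. Fritschek and Wunder [10] gave bounds for unequal link strengths, and Chen and Geng [11] found the generalized degrees of freedom of the symmetric channel for almost all coefficients. Exceptional gains are a recurring feature of interference alignment [12], [13]. These results do not estimate the capacity uniformly at a prescribed gain and power. In particular, an additive error gives no information when the capacity is small.

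This paper makes three contributions. First, Theorem 1 gives a formula that is within an absolute factor of the secrecy capacity for every scalar real Gaussian WT-HI, with any number of helpers. To my knowledge, no such formula was known even for one helper. Second, Theorem 2 gives the capacity up to $o(1)$ at high power when the channel is nearly degraded. Finally, Corollary 2 treats interference channels with several confidential messages, the problem proposed at the end of [7].

Several ingredients come from earlier work. Layered digit codes appear in [8] and [12], decodable jamming in [6] and [7], and correlated-noise converses in [7] and [14]. The set $\{0,1,3\}$ is a standard example with more differences than sums. Three steps make the result uniform:

- a binary jamming scheme that gains to first order from an arbitrarily small gain mismatch;
- a matching converse that is linear in the power of each node;
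- a pairing of the nodes across a weighted median, which removes all dependence on their number.

The constants in Theorem 1 are large and have not been optimized. For generic gains at high power, the results of [9] and [11] are more precise. The exact capacity for general parameters is not determined here.

Section II describes the model. Section III states the results, and Section IV gives the achievable rates and upper bounds behind them. Section V contains numerical examples, and Section VI concludes. Longer proofs are in the appendices.

## II. System Model

Node 1 is the transmitter and nodes $2,\dots,M$ are helpers. The receiver and the eavesdropper observe
$$
Y_1=X_1+\sum_{k\ge2}h_kX_k+Z_1,\qquad Y_2=\sqrt a\,X_1+\sum_{k\ge2}X_k+Z_2, \tag{1}
$$
where $a>0$, the $h_k$ are real, and the noises are i.i.d. standard Gaussian. Node $k$ has expected average power at most $P_k>0$. The model of [7] is the case $M=2$, $h_2=\sqrt b$.

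Every real scalar channel reduces to (1), apart from trivial cases. A helper that the eavesdropper cannot hear may be silenced. If the eavesdropper or the receiver cannot hear the transmitter, the capacity is the ordinary channel capacity or zero, respectively.

The nodes use independent private randomness, and only node 1 knows the uniform message $W$. A rate is achievable if the error probability and $I(W;Y_2^n)/n$ both tend to zero. The secrecy capacity $C_s$ is the supremum of achievable rates.

Logarithms are natural, and $\gamma(x)=\frac12\log(1+x)$. We write $f\lesssim g$ if $f\le cg$ for an absolute constant $c$, and $f\asymp g$ if both $f\lesssim g$ and $g\lesssim f$. A fraction $0/0$ is read as $0$.

Rescaling $X_1$ and $Y_1$ by $\sqrt a$ turns (1) into
$$
Y=\sum_k\lambda_kX_k+\sqrt a\,Z,\qquad E=\sum_kX_k+Z'. \tag{2}
$$
Here $\lambda_1=1$ and $\lambda_k=\sqrt a\,h_k$ for $k\ge 2$. The powers are $Q_1=aP_1$ and $Q_k=P_k$ for $k\ge 2$. Put
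$$
p_k=Q_k\min\{1,4/a\},\qquad \alpha=\min\{2,\max\{\tfrac12,\sqrt a\}\}.
$$
Multiplying all signals in (2) by $\min\{1,2/\sqrt a\}$ gives the *normalized channel*. Its powers are $p_k$. Its noise standard deviations are $\min\{\sqrt a,2\}\le\alpha$ at the receiver and $\min\{1,2/\sqrt a\}$ at the eavesdropper.

We use four standard facts.

**(F1)** $C_s=\sup \frac1n[I(V;Y^n)-I(V;E^n)]$. The supremum is over $n$ and over independent $(V,X_1^n),X_2^n,\dots,X_M^n$ that meet the power constraints. Achievability is the theorem of [2] applied to blocks, with the helpers absorbed into the channel. The converse is Fano's inequality.

**(F2)** By time division, $C_s$ is concave and nondecreasing in the powers. In particular, multiplying all powers by $t\ge1$ multiplies $C_s$ by at most $t$.

**(F3)** If $Z$ is a standard Gaussian vector in $\mathbb R^n$, independent of $(V,X)$, and $\tau\ge\sigma>0$, then
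$$I(V;X+\sigma Z)-I(V;X+\tau Z)\le n\log(\tau/\sigma).$$
This holds because $h(X+\sigma Z)$ increases in $\sigma$, while $h(X+\sigma Z\mid V)-n\log\sigma$ decreases.

**(F4)** Suppose $U$ takes finitely many real values, at mutual distance at least 1, and $\mathbb ER^2\le4$. Then $H(U\mid U+R)\le3$, even if $R$ depends on $U$. Indeed, the rank of the value nearest to $U+R$ differs from the rank of $U$ by at most $2|R|$. An integer with second moment at most 16 has entropy at most $\frac12\log(2\pi e(16+\frac1{12}))<3$. Bounds of this kind go back to [15].

## III. Secrecy Capacity

### A. All Gains and Powers

Call node $k$ *near* if $|\lambda_k-1|\le\frac12$, and *far* otherwise. Let $\mathcal N$ be the set of near nodes; it contains the transmitter. Let $p_{\rm F}$ be the sum of $p_k$ over the far nodes. Define
$$
A=[\gamma(P_1)-\gamma(aP_1)]^+,
$$
which is the secrecy capacity without helpers [3], and
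$$
F(\kappa,\nu)=\nu-\alpha+\sum_{k\in\mathcal N}\frac{p_k(\lambda_k-\kappa)^2}{\nu-\kappa+|\lambda_k-\kappa|},\qquad
\Gamma=\inf_{\nu\ge\alpha,\ 0\le\kappa\le\nu}F(\kappa,\nu).
$$

**Theorem 1.** For every $M$, all gains and all powers,
$$
C_s\asymp\Phi:=A+\min\{\gamma(p_1),\ \gamma(p_{\rm F})+\log(1+\Gamma)\}. \tag{3}
$$
The implied constants are absolute. In particular, they do not depend on $M$.

*Proof:* See Section IV-C. ∎

*Remark 1:* Far helpers matter only through their total power. Near nodes matter through the spread of their gains and through any direct advantage that they have over the eavesdropper. The proof also gives a form of (3) that needs no optimization; see (9).

### B. One Helper

**Corollary 1.** In the model of [7], let
$$
m=\frac{\min\{aP_1,P_2\}}{\max\{1,a\}},\qquad \varepsilon=\min\{1,|\sqrt{ab}-1|\},\qquad B=[\gamma(bP_2)-\gamma(P_2)]^+ .
$$
Then
$$
C_s\asymp A+\min\{\gamma(m),B\}+\Psi,\qquad
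\Psi=\log\left(1+\frac{\varepsilon^2m}{\varepsilon+[1-1/a]^++\varepsilon\sqrt m}\right). \tag{4}
$$

*Proof:* See Appendix F. ∎

*Remark 2:* The three terms correspond to three mechanisms. The transmitter can use its own advantage. The helper can use its advantage to make its jamming known to the receiver. Finally, the two nodes can exploit the fact that their signals mix differently at the two outputs.

*Remark 3:* At any positive powers, $C_s=0$ exactly when $ab=1$ and $a\ge1$. The rate of [7] is zero on the whole region $a\ge1$, $b\le1$, $ab\ge1$. For $a\ge1$, $b\le1$ and $ab\ne1$, (4) also gives the least total energy per secret nat:
$$
\inf_{P_1,P_2}\frac{P_1+P_2}{C_s}\asymp\frac{a(\varepsilon+1-1/a)}{\varepsilon^2}.
$$

### C. Nearly Degraded Channels

When all $\lambda_k$ equal 1, the channel is degraded. Near this point the constant factor can be removed. Let
$$
\bar\lambda=\frac{\sum_kQ_k\lambda_k}{\sum_kQ_k},\qquad g=\sum_kQ_k(\lambda_k-\bar\lambda)^2,\qquad
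\Lambda=\frac{1+a+g+\sqrt{(1+a+g)^2-4a}}{2a}.
$$

**Theorem 2.** Fix $M$, $a>0$ and $\pi_1,\dots,\pi_M>0$. Let $Q_k=t\pi_k$ with $t\to\infty$, and let the gains vary with $t$ subject to $\max_k|\lambda_k-1|=o(t^{-1/4})$. Then
$$
C_s=\tfrac12\log\Lambda+o(1).
$$

*Proof:* See Appendix G. ∎

*Remark 4:* The converse is a Sato-type bound. It would remain valid if all nodes shared the message, provided their inputs stayed uncorrelated. Independent helpers therefore lose nothing asymptotically in this band.

*Remark 5:* For one helper, the exponent $1/4$ cannot be lowered. In that case $C_s\le\frac14\log t+O(1)$ by [11, Lemma 1], whereas $\frac12\log\Lambda=\frac12\log g+O(1)$ for large $g$.

### D. Several Confidential Messages

Consider a real scalar Gaussian interference channel with $M\ge2$ users. Each message must be secret from each other receiver separately. Let $\Phi_{kl}$ be the quantity (3) for user $k$, with receiver $l$ as the eavesdropper and all other transmitters as helpers. In the trivial cases of Section II, let $\Phi_{kl}$ be the capacity itself. Put $\Phi_k=\min_{l\ne k}\Phi_{kl}$.

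**Corollary 2.** There are absolute constants $c,c'>0$ such that the secrecy capacity region contains $\prod_k[0,c\Phi_k/M^2]$ and is contained in $\prod_k[0,c'\Phi_k]$.

*Proof:* Any code for the interference channel is a WT-HI code for each pair $(k,l)$. This gives the outer bound.

For the inner bound, use one phase for each ordered pair $(k,l)$. User $k$ splits its message into $M-1$ uniform shares whose modular sum is the message. In phase $(k,l)$ it sends share $l$ secretly from receiver $l$, and the other transmitters help. The remaining shares are independent of the message. Even if receiver $l$ learns all of them, its information about the message is at most its information about share $l$. ∎

## IV. Achievable Secrecy Rate and Upper Bound

### A. Achievable Secrecy Rate

#### 1) Two nodes

Let $T(\lambda,\sigma,w)$ be the secrecy capacity of
$$
Y=X+\lambda J+Z,\qquad E=X+J+\sigma Z',
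$$
where the sender $X$ and the jammer $J$ each have power $w$, and $\sigma\ge0$. Put $\varepsilon=\min\{1,|\lambda-1|\}$.

**Lemma 1.** There are absolute $c_1,c_2>0$ such that $T\ge c_1\log(\varepsilon\sqrt w)-c_2$ for all $\lambda\ne1$, $\sigma\ge0$ and $w>0$.

**Lemma 2.** There is an absolute $c_3>0$ such that, if $\sigma>0$, $\sqrt w\ge320$ and $\varepsilon\sqrt w\le1$, then $T\ge c_3\varepsilon\sqrt w-\log^+(1/\sigma)$.

*Proof:* See Appendices A and B. ∎

**Lemma 3.** If $w\ge1$ and $\varepsilon\sqrt w\ge\min\{1,\log^+(1/\sigma)\}$, then $T\gtrsim\log(1+\varepsilon\sqrt w)$.

*Proof:* Let $\eta=\varepsilon\sqrt w$ and $t=\max\{320,2/c_3\}$.

If $t\eta\le1$, then $\log^+(1/\sigma)\le\eta$. Lemma 2 at power $t^2w$ gives a rate of at least $2\eta-\eta=\eta$.

If $t\eta>1$, Lemma 1 at power $t^2e^{2+2c_2/c_1}w$ gives a rate of at least $c_1(1+\log(t\eta))$.

In both cases the power was multiplied by an absolute constant, so (F2) completes the proof. ∎

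#### 2) Using a helper's secrecy

A helper that can reach the receiver secretly can tell it what jamming signal is about to be sent.

**Lemma 4.** In the normalized channel, suppose that node $k$ can send its own confidential message at rate $\rho$ when the powers are $(w_j)$ and the other nodes help. Give node 1 an additional power $u\ge0$. Then the secrecy capacity of node 1 is
$$\gtrsim\min\{\rho,\gamma(u),\gamma(w_k)\}.$$

*Proof:* See Appendix C. ∎

#### 3) Power policy

Let $p_{\mathcal N}=\sum_{k\in\mathcal N}p_k$. Arrange the near nodes in increasing order of $\lambda_k$ as adjacent intervals of lengths $p_k$ in $[0,p_{\mathcal N}]$. Let $\mu$ be the gain of a node whose closed interval contains the midpoint.

Match each point $x<p_{\mathcal N}/2$ with $p_{\mathcal N}-x$. This produces pairs of nodes $e=(k,l)$ with $\lambda_k\ge\mu\ge\lambda_l$. The weight $w_e$ of a pair is the length matched between its nodes, and its gap is $\varepsilon_e=\lambda_k-\lambda_l\le1$. Discard pairs with zero gap. The weights of the pairs containing node $k$ sum to at most $p_k$.

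Put $\delta=[\alpha-\mu]^+$. Let $\eta$ be the least number $\eta\ge\delta$ such that $\sum_e\tau_e\le1$, where
$$
\eta_e=\max\{\eta,\varepsilon_e\},\qquad \tau_e=w_e\varepsilon_e^2/\eta_e^2 .
$$
By continuity, either $\eta=\delta$ or $\sum_e\tau_e=1$. Finally, define
$$
S=\sum_e\tau_e\eta_e,\qquad K=\min\{1,p_{\mathcal N}\}\,[\mu-\alpha]^+ .
$$

**Lemma 5.** We have $\Gamma\le K+3S$ and
$$
C_s\gtrsim A+\min\{\gamma(p_1),\ \gamma(p_{\rm F})+K+\log(1+S)\}. \tag{5}
$$

*Proof:* See Appendix D. ∎

### B. Upper Bound

The Sato-type bound alone is too large for nodes of small power. The next lemma bounds the effect of changing one node's gain by a quantity that is linear in that node's power.

**Lemma 6.** Let $U,X,Z$ be independent vectors in $\mathbb R^n$ with finite second moments, where $Z$ is standard Gaussian. For all real $\lambda,\kappa$,
$$
|h(X+\lambda U+Z)-h(X+\kappa U+Z)|\le3\,|\lambda-\kappa|\,(|\lambda|+|\kappa|)\,\mathbb E|U|^2 .
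$$

**Lemma 7.** Let $C_\alpha$ be the secrecy capacity with gains $\lambda_k$, powers $p_k$, and noise standard deviations $\alpha$ at the receiver and 1 at the eavesdropper. For $\nu\ge\alpha$ and $0\le\kappa\le\nu$, let
$$\mathcal L=\{k\in\mathcal N:|\lambda_k-\kappa|>\nu-\kappa\}.$$
Then
$$
C_\alpha\le\gamma(p_{\rm F})+\log\frac\nu\alpha+\gamma\big(4F(\kappa,\nu)\big)+96\,\nu\sum_{k\in\mathcal L}p_k|\lambda_k-\kappa|. \tag{6}
$$

*Proof:* Both lemmas are proved in Appendix E. ∎

### C. Proof of Theorem 1

The lower bound follows from Lemma 5, since $\log(1+\Gamma)\lesssim K+\log(1+S)$.

For the upper bound, first note that
$$
C_s\le\gamma(P_1)\le A+\gamma(p_1). \tag{7}
$$

Next fix $(\kappa,\nu)$ and write $F=F(\kappa,\nu)$. If $F\le1$, then $\nu\le3$ and the sum in (6) is at most $2F$. Hence $C_\alpha\lesssim\gamma(p_{\rm F})+F$.

If $F>1$, replace $\nu$ by $2\nu+2$. This makes $\mathcal L$ empty and increases $F$ by at most a factor of 7. Hence $C_\alpha\lesssim\gamma(p_{\rm F})+\log(1+F)$. Taking the infimum gives
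$$
C_\alpha\lesssim\gamma(p_{\rm F})+\log(1+\Gamma).
$$

It remains to compare $C_s$ with $C_\alpha$. If $a\ge\frac14$, adding noise at the eavesdropper shows that $C_s\le C_\alpha$. If $a<\frac14$, then $A=\gamma(p_1/a)-\gamma(p_1)$, and
$$
A\ge\gamma(p_1)\ \text{ if }p_1\le1,\qquad A\ge\tfrac12\log\tfrac1{2a}\ \text{ if }p_1\ge1. \tag{8}
$$
In the first case, (7) gives $C_s\le2A$. In the second, (F3) gives $C_s\le C_\alpha+\frac12\log\frac1{4a}\le C_\alpha+A$.

Thus $C_s\lesssim A+\gamma(p_{\rm F})+\log(1+\Gamma)$ in all cases. Together with (7), this proves (3). ∎

Combining this upper bound with Lemma 5 also gives
$$
C_s\asymp A+\min\{\gamma(p_1),\ \gamma(p_{\rm F})+K+\log(1+S)\}. \tag{9}
$$

## V. Numerical Examples

For one helper, the parameter in Theorem 2 is
$$
g=(\sqrt{ab}-1)^2\,\frac{aP_1P_2}{aP_1+P_2}.
$$
The table lists the limiting capacity in bits per channel use. The last column is the limit of the rate in [7], which does not depend on $g$.

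| $a$ | $g=0.01$ | $g=1$ | $g=100$ | Rate of [7] |
|---|---|---|---|---|
| $1/2$ | 0.514 | 1.095 | 3.833 | 0.5 |
| $1$ | 0.072 | 0.694 | 3.336 | 0 |
| $2$ | 0.007 | 0.386 | 2.843 | 0 |

When $a=1$, the limit is $\operatorname{arsinh}(\sqrt g/2)$ nats. For small $g$ it grows like the square root of the power. When $a>1$, it initially grows like $g/(2(a-1))$. These are the two small-mismatch behaviors of $\Psi$ in (4).

## VI. Conclusions

The secrecy that independent interferers can provide on a scalar Gaussian channel has been determined within an absolute factor, for all gains, powers and numbers of helpers. Time division among pairs of nodes is enough to attain this order. Near the degraded channel, simultaneous structured jamming attains the Sato-type bound asymptotically.

It would be useful to find small explicit constants in Theorem 1, and to extend it to complex gains and multiple antennas.

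## Appendix A: Proof of Lemma 1

We use (F1) with $V=X$, and we give the eavesdropper $X+J$ without noise. If $x,j$ are independent and uniform on $\{0,\dots,N-1\}$ with $N\ge2$, then
$$
H(x\mid x+j)\ge\tfrac12\log N. \tag{10}
$$
For $N=2$ this is an equality. For $N\ge3$ it follows from $H(x+j)\le\log(2N-1)$.

Let $d=\min\{1,|\lambda|,|\lambda-1|,|\lambda+1|\}$.

*1) A layered scheme.* Suppose $d>0$. Put $\theta=\min\{d,1/|\lambda|\}$ and $N_*=\max\{2,\lfloor1/(2\theta)\rfloor\}$. For integers $(u,v)\ne(0,0)$ with $|u|,|v|<N_*$, we claim that
$$
|u+\lambda v|\ge d. \tag{11}
$$
If $N_*=2$, this is the definition of $d$. Otherwise $\theta\le\frac16$, and there are two cases.

- Suppose $\theta=d=|\lambda-s|$ for some $s\in\{0,1,-1\}$. Write $u+\lambda v=(u+sv)+(\lambda-s)v$. Its modulus is at least $\frac12$ if $u+sv\ne0$, and at least $d$ otherwise.
- Suppose $\theta=1/|\lambda|$. Then $d=1$ and $N_*\le|\lambda|/2$, so (11) is immediate.

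Let $q=N_*^7$. Since $(1+|\lambda|)/d\le3/\theta\le9N_*$, we have $q-1\ge2(1+|\lambda|)N_*/d$. For $2\le N\le N_*$, send
$$
X=\frac2d\sum_{i=0}^{L-1}x_iq^i,\qquad J=\frac2d\sum_{i=0}^{L-1}j_iq^i,
$$
with independent digits uniform on $\{0,\dots,N-1\}$.

Consider two different digit strings for $(X,J)$. By (11) and the choice of $q$, the lower layers cancel at most half the contribution of the highest layer at which they differ. The corresponding values of $X+\lambda J$ are therefore at distance at least 1. By (F4), $H(X\mid Y)\le3$, so the rate is at least
$$
H(X\mid X+J)-3\ge\tfrac L2\log N-3.
$$

The amplitudes are at most $4Nq^{L-1}/d$. Let $R=d\sqrt w/4$.

- If $R\ge N_*$, take $N=N_*$ and the largest $L$ with $Nq^{L-1}\le R$. Then $R\le N^{8L}$.
- If $2\le R<N_*$, take $L=1$ and $N=\lfloor R\rfloor$. Then $R\le N^2$.

Together with $T\ge0$ for $R<2$, this gives
$$
T\ge\tfrac1{16}\log(d\sqrt w)-O(1). \tag{12}
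$$
If $\lambda$ is at distance at least $\frac12$ from both $0$ and $-1$, then $d\ge\varepsilon/2$, and the lemma follows.

*2) Gains near $0$ or $-1$.* Now $d=|\lambda-s|<\frac12$ with $s\in\{0,-1\}$, and $d=0$ is allowed. Restrict both amplitudes to $R'=\min\{\sqrt w,1/d\}$. Then $|(\lambda-s)J|\le1$, so (F4) gives $H(X+sJ\mid Y)\le3$.

For $s=0$, take $X,J$ uniform on $\{0,\dots,\lfloor R'\rfloor-1\}$. By (10), the rate is at least $\frac12\log R'-O(1)$.

For $s=-1$, let $X$ and $J$ have $L=\lfloor\log_7R'\rfloor$ independent base-7 digits, each uniform on $\{0,1,3\}$. Then
$$
I(X;Y)\ge H(X-J)-H(J)-3,\qquad I(X;E)\le H(X+J)-H(J).
$$
The digitwise sums are determined by $X+J$, and the digitwise differences by $X-J$. For one digit, $H(x-j)-H(x+j)=\frac13\log\frac43$. The rate is therefore at least $\frac L3\log\frac43-3$.

In both cases $T\ge c\log R'-O(1)$ for an absolute $c>0$. If $\sqrt w\le1/d$, this proves the lemma. Otherwise combine it with (12), using $\log\sqrt w=\log(d\sqrt w)+\log(1/d)$. ∎

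## Appendix B: Proof of Lemma 2

Assume $\varepsilon>0$. The hypotheses give $\varepsilon=|\lambda-1|\le1/320$.

Let $N=\lfloor\sqrt w/20\rfloor\ge16$. Take $U$ uniform on $\{0,\dots,2N-1\}$, and put $X=10U$ and $V=U\bmod2$. Let $\beta$ be an independent uniform bit, and define
$$
G(D)=I(V;X+D\beta+Z).
$$
If the jammer sends $J=D\beta$ with $|D|\le\sqrt w$, then (F1) and (F3) give
$$
T\ge G(\lambda D)-G(D)-\log^+(1/\sigma). \tag{13}
$$

Choose an odd integer $k\in[N/4,N/2]$, and let $D_0=10k$. Whenever $U+k\beta$ lies in $[k,2N-1]$, its value leaves $\beta$, and hence $V$, uniform. The complementary event has probability $k/(2N)$. Thus
$$
G(D_0)\le\tfrac14\log2.
$$

If instead $D$ is within $\frac12$ of a multiple of 20, rounding recovers $V$ unless $|Z|\ge4.5$. Fano's inequality then gives $G(D)\ge\frac34\log2$.

Consider the monotone sequence $D_j=\lambda^jD_0$. Let $n$ be the first index with $|D_n-D_0|\ge9.5$. For $j<n$, we have $N\le D_j\le10N\le\sqrt w/2$. Each of these steps therefore has length between $\varepsilon N$ and $\frac12$. It follows that $n\le10/(\varepsilon N)$, and that $D_n$ is within $\frac12$ of $10(k-1)$ or $10(k+1)$. Hence
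$$
\sum_{j<n}\big[G(\lambda D_j)-G(D_j)\big]=G(D_n)-G(D_0)\ge\tfrac12\log2 .
$$
Some term is at least $\varepsilon N\log2/20\gtrsim\varepsilon\sqrt w$. Use that $D_j$ in (13). ∎

## Appendix C: Proof of Lemma 4

The case $k=1$ is trivial, so let $k\ge2$. Put $m=\min\{u,w_k\}$. Fix an absolute integer $N_0$ with $\frac12\log N_0\ge3+\log2$, and let
$$
N=\max\{N_0,\lfloor\sqrt m\rfloor\},\qquad \theta=\min\{1,\ m/N^2,\ \rho/\log N\}.
$$
Then $\theta\log N\gtrsim\min\{\rho,\gamma(m)\}$.

In a first phase of length $n$, node $k$ sends a confidential message consisting of $n'=\theta n-o(n)$ independent symbols $J_i$, uniform on $\{0,\dots,N-1\}$. Write $Y',E'$ for the outputs of this phase. Then $H(J^{n'}\mid Y')=o(n)$ and $I(J^{n'};E')=o(n)$.

In a second phase of length $n'$, node $k$ transmits these symbols. Node 1 transmits fresh independent symbols $V=X^{n'}$ with the same distribution. Write $Y'',E''$ for the outputs. By (F4),
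$$
I(V;Y',Y'')\ge I(V;Y''\mid J^{n'})-o(n)\ge n'(\log N-3)-o(n).
$$
Since $E'-J^{n'}-(V,E'')$ is a Markov chain,
$$
I(V;E',E'')\le I(V;E'')+I(J^{n'};E')\le n'\log2+o(n).
$$

The second phase uses energy at most $nm$ at each of the two nodes. By (F1), the resulting rate is at least $\frac14\theta\log N$, with powers at most twice those allowed. Now apply (F2). ∎

## Appendix D: Proof of Lemma 5

*1) The bound on $\Gamma$.* Take $\kappa=\mu$ and $\nu=\mu+\eta\ge\alpha$. Both nodes of a pair $e$ have gains within $\varepsilon_e$ of $\mu$, and $x^2/(\eta+x)$ is increasing in $x\ge0$. Nodes in discarded pairs have gain $\mu$ and contribute nothing. The sum in $F$ is therefore at most
$$
2\sum_e\frac{w_e\varepsilon_e^2}{\eta+\varepsilon_e}\le2S.
$$
Also, $\nu-\alpha=[\mu-\alpha]^++\eta-\delta$. If $\eta>\delta$, then $\sum_e\tau_e=1$, so $S\ge\eta$. Thus
$$
\Gamma\le[\mu-\alpha]^++3S.
$$

This proves the claim unless $\mu>\alpha$ and $p_{\mathcal N}<1$. In that case $\eta=0$ and
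$$S=\sum_ew_e\varepsilon_e=\sum_{k\in\mathcal N}p_k|\lambda_k-\mu|.$$
Hence $\Gamma\le F(\alpha,\alpha)\le K+S$.

*2) Far helpers.* Work in the normalized channel, and let the receiver add noise until its standard deviation is $\alpha$. Give far helper $k$ a fraction $p_k/p_{\rm F}$ of the time. During that time, it and the transmitter both use power $m=\min\{p_1,p_{\rm F}\}$.

These two-node channels have $\varepsilon\ge\frac12$. Lemma 3 for large $m$, and (F2) for small $m$, give
$$
C_s\gtrsim\gamma(\min\{p_1,p_{\rm F}\}). \tag{14}
$$

*3) Direct secrecy.* Suppose $\mu>\alpha$. Then $a<4$, so the eavesdropper's noise variance is 1. A near node with $\lambda_k\ge\mu$, transmitting alone at power 1, has secrecy rate at least
$$\gamma(\mu^2/\alpha^2)-\gamma(1)\gtrsim\mu-\alpha.$$
Give each such node a fraction $p_k/\max\{1,p_{\mathcal N}\}$ of the time. These fractions have a sum $\tau$ with $\frac12\min\{1,p_{\mathcal N}\}\le\tau\le1$. Apply Lemma 4 in each phase with $u=p_1/\tau$. Since $\mu-\alpha\le1$, (F2) gives
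$$
C_s\gtrsim\tau\min\{\mu-\alpha,\gamma(p_1/\tau)\}\gtrsim\min\{K,p_1\}. \tag{15}
$$

*4) Pairs.* Assume $S>0$. For $e=(k,l)$, let $k$ send and $l$ jam. Scaling both inputs by $\lambda_k/\alpha$ gives the two-node channel with $\lambda=\lambda_l/\lambda_k$. Its mismatch satisfies $\varepsilon=\varepsilon_e/\lambda_k\ge\frac23\varepsilon_e$. Its eavesdropper noise satisfies
$$
\min\{1,\log^+(1/\sigma)\}\le2\delta.
$$
For $a\le4$, this follows from $\sigma=\lambda_k/\alpha$ and $\lambda_k\ge\mu\ge\frac12$. For $a>4$, it follows from $\delta\ge\frac12$.

Lemma 3 now applies with $w=9\eta_e^2/\varepsilon_e^2$. By (F2), node $k$ has secrecy rate $\gtrsim\log(1+\eta_e)$ when both nodes use power $\eta_e^2/\varepsilon_e^2$. This power is at least $\max\{1,\eta_e^2\}$.

Give the pair a fraction $\tau_e$ of the time, so that its contribution to each node's average power is $w_e$. In that phase apply Lemma 4 with $u_e=p_1\eta_e/S$. Since $\sum_e\tau_eu_e=p_1$, no node exceeds twice its power. Therefore
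$$
C_s\gtrsim\sum_e\tau_e\min\{\log(1+\eta_e),\ \gamma(p_1\eta_e/S)\}.
$$

If $\eta\le2$, every $\eta_e$ is at most 2, and this sum is $\gtrsim\min\{S,p_1\}$. If $\eta>2$, then $\eta>\delta$, so $\sum_e\tau_e=1$ and every $\eta_e$ equals $\eta=S$. In both cases,
$$
C_s\gtrsim\min\{\log(1+S),\gamma(p_1)\}. \tag{16}
$$
Averaging $C_s\ge A$ with (14)–(16) proves (5). ∎

## Appendix E: Proofs of Lemmas 6 and 7

*Proof of Lemma 6:* Let $r=\mathbb E|U|^2$ and
$$
f(\lambda)=h(X+\lambda U+Z)-h(X+Z)=I(U;X+\lambda U+Z).
$$
Then $0\le f(\lambda)\le\lambda^2r/2$.

Let $\varphi$ be the density of $Z$, and let $\mathbb E'$ average over an independent copy $(X',U')$ of $(X,U)$. We have
$$
h(X+\lambda U+Z)=-\mathbb E\log\mathbb E'\varphi\big(Z+X-X'+\lambda(U-U')\big).
$$
Set $\lambda=\kappa+s$ and expand the Gaussian exponent in $s$. The weights at $s=0$ form the posterior law given $Y_\kappa=X+\kappa U+Z$. Jensen's inequality under this posterior gives
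$$
f(\kappa+s)\le f(\kappa)+s\,\mathbb E\langle\tilde Z,U-\tilde U\rangle+\tfrac12s^2\,\mathbb E|U-\tilde U|^2,
$$
where $(\tilde U,\tilde Z)$ is a conditionally independent copy of $(U,Z)$ given $Y_\kappa$.

Write $\ell=\mathbb E\langle\tilde Z,U-\tilde U\rangle$, which is finite. Since $\mathbb E|U-\tilde U|^2\le2r$,
$$
0\le f(\kappa+s)\le f(\kappa)+\ell s+rs^2\qquad\text{for all real }s.
$$
The discriminant of this quadratic is nonpositive, so $|\ell|\le2\sqrt{rf(\kappa)}\le\sqrt2\,r|\kappa|$. Hence
$$
f(\lambda)-f(\kappa)\le r|\lambda-\kappa|\big(\sqrt2|\kappa|+|\lambda-\kappa|\big).
$$
Exchanging $\lambda$ and $\kappa$ completes the proof. ∎

*Proof of Lemma 7:* We bound $I(V;Y^n)-I(V;E^n)$ in (F1). All inputs may be centered. We omit the superscript $n$ and change the channel in four steps.

*Step 1: Remove the far helpers.* Removing their independent signals cannot decrease $I(V;Y)$. Let $J$ be their sum at the eavesdropper, and write $E=E_0+J$. Then
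$$
I(V;E_0)-I(V;E)=I(J;E\mid V)-I(J;E)\le I(J;J+Z')\le n\gamma(p_{\rm F}).
$$

*Step 2: Change some gains.* For each $k\in\mathcal L$ in turn, replace $\lambda_k$ by $\kappa$. The inputs are independent both unconditionally and given $V$. We may therefore apply Lemma 6, scaled by $\alpha\ge\frac12$, to $h(Y)$ and to $h(Y\mid V)$. The change in $I(V;Y)$ is at most
$$
24\,np_k|\lambda_k-\kappa|(\lambda_k+\kappa)\le96\,\nu np_k|\lambda_k-\kappa|.
$$

*Step 3: Increase the receiver's noise.* Raise its standard deviation from $\alpha$ to $\nu$. By (F3), this costs at most $n\log(\nu/\alpha)$.

*Step 4: Correlate the noises.* Only the two marginal channels matter. We may therefore write the receiver's new output as
$$
\tilde Y=\kappa E_0+D+\sqrt{\nu^2-\kappa^2}\,Z'',\qquad D=\sum_{k\in\mathcal N\setminus\mathcal L}(\lambda_k-\kappa)X_k,
$$
with $Z''$ independent of everything else.

If $\nu=\kappa$, then $D=0$ and $I(V;\tilde Y)\le I(V;E_0)$. Otherwise,
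$$
I(V;\tilde Y)-I(V;E_0)\le I(V;\tilde Y\mid E_0)\le n\gamma\left(\frac{\sum_{k\in\mathcal N\setminus\mathcal L}p_k(\lambda_k-\kappa)^2}{\nu^2-\kappa^2}\right).
$$
For $k\in\mathcal N\setminus\mathcal L$, we have
$$\nu^2-\kappa^2\ge\tfrac12(\nu-\kappa)\ge\tfrac14(\nu-\kappa+|\lambda_k-\kappa|).$$
The argument of $\gamma$ is thus at most $4F(\kappa,\nu)$. Adding the four costs gives (6). ∎

## Appendix F: Proof of Corollary 1

We evaluate (9). Write $\lambda=\sqrt{ab}$ and $m'=\min\{p_1,p_2\}\asymp m$. We have $\Psi\lesssim\gamma(m)$ and
$$
[1-\alpha]^+\min\{1,p_1\}\lesssim A. \tag{17}
$$

If the helper is far, then $S=0$, and $K\lesssim A$ by (17). Hence $C_s\asymp A+\gamma(m)$. Since $\varepsilon>\frac12$ gives $\Psi\asymp\gamma(m)$, this is (4).

Suppose the helper is near. Take $\mu$ to be the gain of the node with the larger $p_k$. There is at most one pair, with weight $m'$ and gap $\varepsilon$, and
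$$
S=\frac{m'\varepsilon^2}{\max\{\delta,\varepsilon,\varepsilon\sqrt{m'}\}}.
$$
Since $\delta+\varepsilon\asymp[1-1/a]^++\varepsilon$, we obtain $\log(1+S)\asymp\Psi$.

It remains to compare $\min\{\gamma(p_1),K\}$ with $\min\{\gamma(m),B\}$, up to terms of order $A+\Psi$.

- If $a>4$, both vanish.
- If $a<\frac14$, then $K\le1$ and $B\le\frac12\log\frac9{4a}$. Both minima are $\lesssim A$ by (8).
- If $\frac14\le a\le4$, then $B\asymp[\lambda-\alpha]^+\min\{1,p_2\}$. When the helper is the stronger node, $K\asymp B$ and $\gamma(p_1)\asymp\gamma(m)$, so the minima are comparable. When the transmitter is stronger, (17) gives $K\lesssim A$ and $B\lesssim A+\varepsilon\min\{1,m\}$. In that case either $B=0$, or $\lambda>\alpha$. The latter implies $\delta\le\varepsilon$, and so $\varepsilon\min\{1,m\}\lesssim\Psi$.

This proves (4). ∎

## Appendix G: Proof of Theorem 2

We use the channel (2). By passing to subsequences, assume that $g$ converges in $[0,\infty]$.

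The number $\Lambda$ is the larger root of $a\Lambda^2-(1+a+g)\Lambda+1=0$. Elementary optimization gives
$$
\Lambda=\inf_{\rho^2<a}\frac{1+a+g-2\rho}{a-\rho^2}
=\max\left\{1,\ \sup_{c\in\mathbb R}\frac{1+c^2g}{a+(1+c)^2g}\right\}. \tag{18}
$$
If $g$ has a finite limit, fixed values of $\rho$ and $c$ come arbitrarily close to the extrema. If $g\to\infty$, the choices $\rho=0$ and $c=-1$ give $(1+o(1))\Lambda$. It is therefore enough to treat fixed $\rho$ and $c$.

*1) Upper bound.* Couple the noises so that $\mathbb E[\sqrt a\,ZZ']=\rho$, and center the inputs. Then
$$
I(V;Y^n)-I(V;E^n)\le I(V;Y^n\mid E^n)\le h(Y^n-\bar\lambda E^n)-h(\sqrt a\,Z^n\mid Z'^n).
$$
The Gaussian maximum-entropy bound gives
$$
C_s\le\frac12\log\frac{g+a-2\rho\bar\lambda+\bar\lambda^2}{a-\rho^2}.
$$
Since $\bar\lambda\to1$, (18) gives the required upper bound.

*2) Inputs.* Write $d_k=\sqrt t(\lambda_k-1)$, so that $d_1=0$. Let $d_*=1+\max_k|d_k|$, which is $o(t^{1/4})$. Choose $\ell$ with
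$$
d_*=o(\ell),\qquad \ell d_*=o(\sqrt t).
$$
Let $G_k\sim\mathcal N(0,\pi_k)$ be independent, and put $U_k=\ell\lfloor\sqrt t\,G_k/\ell\rfloor$. Use
$$
X_1=\sqrt t\,G_1,\qquad V=X_1-U_1\in[0,\ell),\qquad X_k=(1+cd_k/\sqrt t)\,U_k\quad(k\ge2).
$$
These inputs have powers $(1+o(1))Q_k$. Reducing all the $\pi_k$ by a common factor $1-o(1)$ meets the constraints and changes the final rate by $o(1)$.

Let $U=\sum_kU_k\in\ell\mathbb Z$ and $D=\sum_kd_kU_k/\sqrt t$. Below, errors in random variables are measured in $L^2$. The outputs are
$$
E=U+V+cD+Z',\qquad Y=U+V+(1+c)D+\sqrt a\,Z+o(1).
$$
Put $G=\sum_kG_k$ and $\bar d=\sum_k\pi_kd_k/\sum_k\pi_k$. The choice of $\ell$ gives
$$
D=\bar d\,G+D'+o(1),\qquad \bar d\,(Y/\sqrt t-G)=o(1),
$$
where $D'=\sum_k(d_k-\bar d)G_k$ is $\mathcal N(0,g)$ and independent of $G$.

*3) The receiver.* Modulo $\ell$, the statistic $Y-(1+c)\bar d\,Y/\sqrt t$ equals
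$$V+(1+c)D'+\sqrt a\,Z+o(1).$$
Reduction modulo $\ell$ cannot increase differential entropy. Hence
$$
h(V\mid Y)\le\tfrac12\log\big(2\pi e(a+(1+c)^2g)\big)+o(1). \tag{19}
$$

*4) The eavesdropper.* Let $R=cD+Z'$. Giving the eavesdropper $U$ as well yields
$$
h(V\mid E)\ge h(V\mid U,V+R)\ge h(V\mid U_1)+h(R\mid U+V)-h(V+R). \tag{20}
$$
Here we used the chain rule and the fact that $U+V$ determines both $U$ and $V$. We estimate the three terms in turn.

First, $\ell=o(\sqrt t)$, so the usual fine-quantization limit gives
$$h(V\mid U_1)=h(X_1)-H(U_1)=\log\ell-o(1).$$

Second, $\mathbb ER^2=O(d_*^2)=o(\ell^2)$. Bound the entropy of $(V+R)/\ell$ by its cross-entropy against the density proportional to $\exp(-\operatorname{dist}(x,[0,1])^2/s)$. This gives
$$
h(V+R)\le\log\ell+\log(1+\sqrt{\pi s})+\frac{\mathbb ER^2}{\ell^2s}.
$$
Letting $s\to0$ slowly enough shows that $h(V+R)\le\log\ell+o(1)$.

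Third, observe that
$$
\Big(R,\frac{U+V}{\sqrt t}\Big)=\Big(cD,\ \sum_{k\ge2}\frac{U_k}{\sqrt t}\Big)+(Z',G_1).
$$
The last vector is Gaussian, independent of the preceding one, and has covariance bounded below. The preceding vector is within $o(1)$ in $L^2$ of the Gaussian vector $\big(c\sum_kd_kG_k,\ \sum_{k\ge2}G_k\big)$.

Replacing it by that Gaussian vector changes the entropy of the sum by $o(1)$. Indeed, by joint convexity, the relative entropy between the two sums is at most a constant times the squared $L^2$ distance. The cross-entropy against the Gaussian sum is a quadratic moment, normalized by its covariance, and also changes by $o(1)$. The same argument applies to the second coordinate alone. Therefore
$$
h(R\mid U+V)=h(c\bar d\,G+cD'+Z'\mid G)+o(1)=\tfrac12\log\big(2\pi e(1+c^2g)\big)+o(1).
$$

Substituting these estimates in (20), and using (19) and (F1), gives
$$
C_s\ge h(V\mid E)-h(V\mid Y)\ge\frac12\log\frac{1+c^2g}{a+(1+c)^2g}-o(1).
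$$
Together with $C_s\ge0$ and (18), this completes the proof. ∎

## References

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, no. 8, 1975.

[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, no. 3, 1978.

[3] S. K. Leung-Yan-Cheong and M. E. Hellman, "The Gaussian wire-tap channel," *IEEE Trans. Inf. Theory*, vol. 24, no. 4, 1978.

[4] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, vol. 54, no. 6, 2008.

[5] R. Liu, I. Marić, P. Spasojević, and R. D. Yates, "Discrete memoryless interference and broadcast channels with confidential messages: Secrecy rate regions," *IEEE Trans. Inf. Theory*, vol. 54, no. 6, 2008.

[6] L. Lai and H. El Gamal, "The relay-eavesdropper channel: Cooperation for secrecy," *IEEE Trans. Inf. Theory*, vol. 54, no. 9, 2008.

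[7] X. Tang, R. Liu, P. Spasojević, and H. V. Poor, "Interference assisted secret communication," arXiv:0908.2397, 2009.

[8] X. He and A. Yener, "Providing secrecy with structured codes: Two-user Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 60, no. 4, 2014.

[9] J. Xie and S. Ulukus, "Secure degrees of freedom of one-hop wireless networks," arXiv:1209.5370, 2012.

[10] R. Fritschek and G. Wunder, "On the Gaussian multiple access wiretap channel and the Gaussian wiretap channel with a helper: Achievable schemes and upper bounds," arXiv:1712.04274, 2017.

[11] J. Chen and C. Geng, "Optimal secure GDoF of symmetric Gaussian wiretap channel with a helper," arXiv:1812.10457, 2018.

[12] R. H. Etkin and E. Ordentlich, "The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients," *IEEE Trans. Inf. Theory*, vol. 55, no. 11, 2009.

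[13] O. Ordentlich, U. Erez, and B. Nazer, "The approximate sum capacity of the symmetric Gaussian $K$-user interference channel," arXiv:1206.0197, 2012.

[14] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, vol. 24, no. 3, 1978.

[15] L. H. Ozarow and A. D. Wyner, "On the capacity of the Gaussian channel with a finite number of input levels," *IEEE Trans. Inf. Theory*, vol. 36, no. 6, 1990.
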